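\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,esint,fullpage}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{assumption}[equation]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{{\mathbb R^n}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Regularity theory without uniform ellipticity]{Regularity theory for non-autonomous partial differential equations without uniform ellipticity}
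\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study weak solutions and local minimizers of
\[
\div A(x,Du)=0\quad\text{and}\quad \min_u\int_\Omega F(x,Du)\,dx
\]
with generalized Orlicz growth. H\"ast\"o and Ok obtained $C^{0,\alpha}$-regularity for every $\alpha<1$ and $C^{1,\alpha}$-regularity for some $\alpha>0$ when the ellipticity ratio is bounded. We show that the first conclusion requires no ellipticity. If $A$ is merely monotone, or $F$ merely convex, and the mean oscillation in $x$ vanishes, then $Du$ is locally integrable to every power. Under H\"older dependence on $x$, even $\exp(|Du|^a)$ is locally integrable for some $a>0$. A weak quantitative monotonicity then gives Lipschitz continuity, and $C^{1,\alpha}$-regularity holds when the ellipticity ratio grows like $\exp(|\xi|^{a'})$ with $a'<a$, in particular for every polynomial rate. A counterexample shows that this scale of growth is optimal.
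\end{abstract}

\maketitle

\section{Introduction}

A central question about the scalar problems
\[
\div A(x,Du)=0\quad\text{and}\quad \min_u\int_\Omega F(x,Du)\,dx
\]
is which properties of $A$ and $F$ make solutions more regular than the De Giorgi--Nash--Moser theory predicts. The classical answer has two parts. Ellipticity gives gradient estimates for \emph{autonomous} problems, and continuity in $x$ transfers them to \emph{non-autonomous} ones. This scheme was carried out for $p$-growth in \cite{GG}, for the variable exponent energy $|\xi|^{p(x)}$ in \cite{AM1} and for the double phase energy $|\xi|^p+b(x)|\xi|^q$ in \cite{BCM}.

H\"ast\"o and Ok \cite{HO1,HO2} unified these theories. Their \emph{quasi-isotropic ellipticity} and growth conditions amount to the existence of a generalized Orlicz function $\phi$ such that
\begin{equation}\label{eq:ell}
|D_\xi A(x,\xi)|\le \cL(|\xi|)\frac{\phi(x,|\xi|)}{|\xi|^2}
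\quad\text{and}\quad
D_\xi A(x,\xi)e\cdot e\ge \frac1{\cL(|\xi|)}\frac{\phi(x,|\xi|)}{|\xi|^2}
\end{equation}
for $\xi\ne0$ and $|e|=1$, where $\cL$ is a \emph{constant}. Under a continuity condition in $x$ called (wVA1), the main theorems of \cite{HO2} give $u\in C^{0,\alpha}_\loc$ for every $\alpha<1$. If the modulus in (wVA1) is a power, they give $u\in C^{1,\alpha}_\loc$ for some $\alpha>0$. H\"ast\"o, Lee and Ok \cite{HLO} upgraded the first conclusion to $u\in W^{1,s}_\loc$ for all $s<\infty$ and replaced continuity by a mean oscillation condition, keeping the same ellipticity.

In this paper we remove \eqref{eq:ell} from the first result, and we find how fast $\cL$ may grow in the second. Throughout, $\Omega\subset\Rn$ is a bounded domain with $n\ge2$, and $\phi$ is a \emph{growth function} with constants $1<p\le q$ and $L\ge1$. The ratio $\frac qp$ is not restricted. This notion and the conditions in the theorems are defined in Section~\ref{sect:prelim}. Briefly, (AMO) is a mean oscillation condition implied by (wVA1), and (H)$_\beta$ is H\"older continuity in $x$ with an arbitrary polynomial loss in $\xi$. The condition (UM)$_a$ is strict monotonicity for large $\xi$ with a modulus that may decay like $\exp(-|\xi|^a)$, and (LE) is \eqref{eq:ell} with an arbitrary increasing function $\cL$.

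\begin{assumption}\label{ass:A}
The map $A:\Omega\times\Rn\to\Rn$ is measurable in $x$ and continuous in $\xi$, and for all $x\in\Omega$ and $\xi,\xi'\in\Rn$:
\begin{enumerate}
\item $(A(x,\xi)-A(x,\xi'))\cdot(\xi-\xi')\ge0$;
\item $A(x,\xi)\cdot\xi\ge L^{-1}\phi(x,|\xi|)-L$ and $(1+|\xi|)|A(x,\xi)|\le L(\phi(x,|\xi|)+1)$.
\end{enumerate}
\end{assumption}

A \emph{weak solution} is a function $u\in W^{1,1}_\loc(\Omega)$ with $\phi(\cdot,|Du|)\in L^1_\loc(\Omega)$ such that $\div A(x,Du)=0$ in the sense of distributions.

\begin{theorem}[Maximal regularity for solutions]\label{thm:A}
Let $A$ satisfy Assumption~\ref{ass:A}, let $G(x,\xi):=|\xi|A(x,\xi)$ satisfy {\rm(AMO)}, and let $u$ be a weak solution.
\begin{enumerate}
\item We have $\phi(\cdot,|Du|)\in L^s_\loc(\Omega)$ for every $s<\infty$. In particular, $u\in C^{0,\alpha}_\loc(\Omega)$ for every $\alpha\in(0,1)$.
\end{enumerate}
If $G$ also satisfies {\rm(H)}$_\beta$, then the following hold with some $a=a(n,p,q,L,\beta)>0$.
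\begin{enumerate}\setcounter{enumi}{1}
\item We have $\exp(|Du|^a)\in L^s_\loc(\Omega)$ for every $s<\infty$.
\item If {\rm(UM)}$_a$ holds, then $u\in W^{1,\infty}_\loc(\Omega)$.
\item If {\rm(UM)}$_a$ and {\rm(LE)} hold, then $u\in C^{1,\alpha}_\loc(\Omega')$ for every open $\Omega'\Subset\Omega$. Here $\alpha\in(0,1)$ depends only on $n,p,q,L,\beta$ and $\cL(3M)$, where $M:=1+\|Du\|_{L^\infty(\Omega')}$.
\end{enumerate}
In particular, {\rm(4)} applies whenever {\rm(LE)} holds with $\cL(t)\le C\exp(t^{a'})$ for some $a'<a$.
\end{theorem}

For minimizers, the integrand need not be differentiable and the continuity conditions concern only $F$ itself.

\begin{assumption}\label{ass:F}
The function $F:\Omega\times\Rn\to\R$ is measurable in $x$, and for all $x\in\Omega$:
\begin{enumerate}
\item $F(x,\cdot)$ is convex;
\item $L^{-1}\phi(x,|\xi|)-L\le F(x,\xi)\le L(\phi(x,|\xi|)+1)$ for all $\xi\in\Rn$.
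\end{enumerate}
\end{assumption}

A \emph{local minimizer} is a function $u\in W^{1,1}_\loc(\Omega)$ with $\phi(\cdot,|Du|)\in L^1_\loc(\Omega)$ such that $\int_\Omega[F(x,Du+D\zeta)-F(x,Du)]\,dx\ge0$ for all $\zeta\in C_0^\infty(\Omega)$.

\begin{theorem}[Maximal regularity for minimizers]\label{thm:F}
Let $F$ satisfy Assumption~\ref{ass:F}, let $G:=F$ satisfy {\rm(AMO)}, and let $u$ be a local minimizer. Then all the statements of Theorem~\ref{thm:A} hold.
\end{theorem}

\begin{remark}
The hypotheses of \cite{HO2} imply ours with constant $\cL$ (Remark~\ref{rem:old}), and then $\alpha$ in (4) does not depend on $u$. The proofs of (1)--(3) are independent of \cite{HO2}, while (4) is deduced from (3) and \cite{HO2}.

The growth allowed for $\cL$ is sharp in the following sense. If $\cL(t)=\exp(t^{o(1)})$ as $t\to\infty$, then (4) applies whatever the structure constants are. On the other hand, for every $a>0$ there is a problem with quadratic growth, H\"older coefficients and $\cL(t)\le C\exp(t^a)$ which has a solution with $\exp(|Du|^a)\notin L^1_\loc$ (Example~\ref{ex:sharp}). Some isotropy of the growth, as in condition (2) of the assumptions, is needed even for boundedness \cite{Gia87}.
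\end{remark}

\begin{remark}
For general problems with only the growth conditions (2), the results known to us are H\"older continuity with a small exponent and a small gain of integrability, see \cite{HHK} and \cite[Section~4.1]{HO2}. The closest predecessor of (1) without ellipticity is a recent theorem of Ok \cite{Ok}. It gives $W^{1,s}$-regularity for all $s$ when the integrand is autonomous and radial, $F=\phi(|\xi|)$, and covers systems as well.

Lipschitz bounds without \eqref{eq:ell} are known for uniformly convex integrands \cite{FF}, and in the autonomous case for orthotropic integrands \cite{BBLV,LOS}, quasiuniformly convex integrands \cite{MM} and powers of distance functions \cite{Str}. The Schauder theory of De Filippis and Mingione \cite{DM1,DM2} does not require isotropic growth. It allows Hessian eigenvalues between $|\xi|^{p-2}$ and $|\xi|^{q-2}$ with $C^{0,\beta}$-coefficients when $\frac qp<1+\frac\beta n$. By (4), no such bound on the Hessian is needed in our setting.

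We do not address right-hand sides or Dini conditions \cite{HLO}, a priori bounded solutions \cite{HO3}, nearly linear growth \cite{DDH} or systems.
\end{remark}

Freezing the coefficients is of no use here, since no estimates are available for the frozen problems. We work instead with the flux $V$, constructed in Section~\ref{sect:flux}, and the two-point quantity
\begin{equation}\label{eq:Q}
Q(x,y):=(V(x)-V(y))\cdot(Du(x)-Du(y)).
\end{equation}
In Section~\ref{sect:aux} we show that $Q$ is small on average over nearby points with a large difference quotient. The main new observation is in Section~\ref{sect:level}. If $|Du(x)|$ is far above a given level, then at a stopping scale a fixed proportion of points $y$ have both a large difference quotient and a moderate gradient. For such pairs the growth conditions alone make $Q(x,y)$ large. The theorems are proved in Section~\ref{sect:reg}, and Section~\ref{sect:ex} contains examples.

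Several tools are borrowed. Doubling of variables goes back to Kruzhkov \cite{Kru}, and its use for regularity is familiar from the Ishii--Lions method \cite{IL}. The covering argument follows \cite{CP,AM2}. De Giorgi iteration for a gradient with only fractional smoothness appears in \cite{Min,DM1}.

\section{Preliminaries}\label{sect:prelim}

\subsection{Notation and definitions}
We write $B_r(x)$ for open balls, $tB$ for the concentric dilation of a ball $B$, and $\chi_U$ for the characteristic function of $U$. Balls written without a center in the same argument are concentric. Further, $f_\pm:=\max\{\pm f,0\}$, $(f)_B:=\fint_Bf\,dx$ and $\phi^-_B(t):=\inf_{x\in B}\phi(x,t)$. The constants $c$, and those implicit in $\lesssim$ and $\approx$, depend only on $n,p,q,L$. The constants $C$ may depend on the whole problem and on $u$, but not on the levels, radii and indices being iterated.

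\begin{definition}
A \emph{growth function} is a function $\phi:\Omega\times[0,\infty)\to[0,\infty)$, measurable in $x$ and convex in $t$, with $\phi(x,0)=0$ and the following properties (cf.\ \cite{HH}):
\begin{itemize}
\item[(A0)] $L^{-1}\le\phi(x,1)\le L$;
\item[(aInc)$_p$] $\phi(x,\tau t)\ge L^{-1}\tau^p\phi(x,t)$ for $\tau\ge1$;
\item[(aDec)$_q$] $\phi(x,\tau t)\le L\tau^q\phi(x,t)$ for $\tau\ge1$;
\item[(A1)] $\phi(x,t)\le L(\phi(y,t)+1)$ if $x,y\in B_r$, $B_{2r}\subset\Omega$, $r\le1$ and $\phi(y,t)\le|B_r|^{-1}$.
\end{itemize}
\end{definition}

As in the theorems, $G$ denotes $|\xi|A$ or $F$. In both cases
\begin{equation}\label{eq:G}
|G(x,\xi)|\le L(\phi(x,|\xi|)+1)\lesssim(1+|\xi|)^q .
\end{equation}
Following \cite{HO2}, $G$ satisfies (wVA1) if for every $K>0$ there is $\bar L_K$, and for every $\epsilon>0$ a modulus of continuity $\omega_\epsilon\le1$, such that
\[
|G(x,\xi)-G(y,\xi)|\le\bar L_K\,\omega_\epsilon(r)(|G(y,\xi)|+1)
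\]
whenever $x,y\in B_r\cap\Omega$, $r\le1$ and $|G(y,\xi)|\le K|B_r|^{-1+\epsilon}$.

\subsection{New conditions}

\begin{definition}
For a ball $B\subset\Omega$ and $\lambda\ge1$ let
\[
\Theta(B,\lambda):=\frac1\lambda\fint_B\fint_B\sup\big\{|G(x,\xi)-G(y,\xi)|:\phi_B^-(|\xi|)\le\lambda\big\}\,dx\,dy .
\]
We say that $G$ satisfies
\begin{itemize}
\item[(AMO)] if, for every $\epsilon\in(0,1)$, the supremum of $\Theta(B,\lambda)$ over balls with $2B\subset\Omega$ and $\lambda\le|B|^{-1+\epsilon}$ tends to $0$ as $\lambda\to\infty$;
\item[(H)$_\beta$] where $\beta\in(0,1]$, if there is $N$ such that $|G(x,\xi)-G(y,\xi)|\le N|x-y|^\beta(1+|\xi|)^N$ for all $x,y\in\Omega$ and $\xi\in\Rn$.
\end{itemize}
\end{definition}

\begin{definition}
Let $\cD(x,\xi,\xi')$ denote
\[
(A(x,\xi)-A(x,\xi'))\cdot(\xi-\xi')\quad\text{or}\quad F(x,\xi)+F(x,\xi')-2F\big(x,\tfrac{\xi+\xi'}2\big).
\]
We say that $A$ or $F$ satisfies
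\begin{itemize}
\item[(UM)$_a$] if there is $N\ge2$ such that $\cD(x,\xi,\xi')\ge\exp(-|\xi|^a)|\xi-\xi'|^N$ whenever $x\in\Omega$, $|\xi|\ge N$ and $|\xi-\xi'|\le1$;
\item[(LE)] if $A(x,0)=0$, $A(x,\cdot)\in C^1(\Rn\setminus\{0\},\Rn)$ and \eqref{eq:ell} holds with an increasing function $\cL:[0,\infty)\to[1,\infty)$. For $F$ we require $F(x,0)=0$ and $F(x,\cdot)\in C^1(\Rn)$, and take $A=D_\xi F$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:cond}
Let Assumption~\ref{ass:A} or \ref{ass:F} hold.
\begin{enumerate}
\item {\rm(wVA1)} implies {\rm(AMO)}.
\item {\rm(wVA1)} with $\omega_{1/2}(r)\le r^\beta$ implies {\rm(H)}$_\beta$.
\item {\rm(LE)} with $\cL(t)\le C\exp(t^{a'})$ implies {\rm(UM)}$_a$ for every $a>a'\ge0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\phi^-_{B_r}(|\xi|)\le\lambda\le|B_r|^{-1+\epsilon}$. Then $|G(z,\xi)|\le3L\lambda$ for some $z\in B_r$. Comparing $G(x,\xi)$ and $G(y,\xi)$ with $G(z,\xi)$, we get $\Theta(B_r,\lambda)\le C\omega_\epsilon(r)$. Finally, $r\to0$ as $\lambda\to\infty$.

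(2) By \eqref{eq:G} we may assume that $r:=|x-y|\le1$. If $|G(y,\xi)|\le|B_r|^{-1/2}$, then (wVA1) gives the bound $Cr^\beta(1+|\xi|)^q$. Otherwise $1\lesssim r(1+|\xi|)^q$, and \eqref{eq:G} gives the bound $cr(1+|\xi|)^{2q}$.

(3) For $|\xi|\ge2$ and $|\xi-\xi'|\le1$, integration of \eqref{eq:ell} along the segment from $\xi$ to $\xi'$ yields $\cD(x,\xi,\xi')\gtrsim\cL(|\xi|+1)^{-1}|\xi|^{-2}|\xi-\xi'|^2$. This gives the claim with a large $N$.
\end{proof}

\begin{remark}\label{rem:old}
Under the hypotheses of the main theorems of \cite{HO2}, a growth function for which Assumption~\ref{ass:A} or \ref{ass:F} and (LE) hold with constant $\cL$ is constructed in \cite[Section~3]{HO2}. Proposition~\ref{prop:cond} supplies our other hypotheses.

The condition (VMA1) of \cite{HLO} also implies (AMO). It requires that
\[
\fint_{B_r}\sup_\xi\frac{|G(x,\xi)-(G(\cdot,\xi))_{B_r}|}{(|G(\cdot,\xi)|)_{B_r}+\omega(r)|\xi|}\,dx\to0
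\]
uniformly as $r\to0$, where $\omega\le1$ and the supremum is over $\xi$ with $(|G(\cdot,\xi)|)_{B_r}\le|B_r|^{-1}$. For large $\lambda\le|B_r|^{-1+\epsilon}$, (A1) shows that every $\xi$ in the definition of $\Theta(B_r,\lambda)$ is admissible here, with denominator at most $c\lambda$.
\end{remark}

\section{Construction of the flux}\label{sect:flux}

Until the end of Section~\ref{sect:reg}, $u$ is a weak solution under Assumption~\ref{ass:A} or a local minimizer under Assumption~\ref{ass:F}. We set
\[
E:=\phi(\cdot,|Du|)+1\approx\phi(\cdot,1+|Du|)\qquad\text{and}\qquad E_\mu:=E\chi_{\{E\ge\mu\}} .
\]
Note that $E_1=E$ and $(1+|Du|)^p\lesssim E$. We fix a ball $B_0$ of radius at most $1$ with
\[
2B_0\Subset\Omega\qquad\text{and}\qquad\int_{B_0}E\,dx\le1 .
\]
Every point of $\Omega$ is the center of such a ball. If $B\subset B_0$ is a ball, then $2B\subset\Omega$ and $1\le(E)_B\le|B|^{-1}$. The dependence on $x$ is measured by
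\[
\cR(x,y):=2\max\big\{|G(x,\xi)-G(y,\xi)|:\xi\in\{Du(x),Du(y)\}\big\}.
\]
The next lemma lets us treat solutions and minimizers together.

\begin{lemma}\label{lem:flux}
There is $V\in L^1(B_0,\Rn)$ with $\div V=0$ such that the following hold at all points of $B_0$ outside a null set. First,
\begin{equation}\label{eq:V}
V\cdot Du\ge c^{-1}E-c\qquad\text{and}\qquad(1+|Du|)|V|\le cE .
\end{equation}
Second, $Q$ from \eqref{eq:Q} satisfies $(Q+\cR)(x,y)\ge0$. Third, if {\rm(UM)}$_a$ holds, $|Du(x)|\ge N$ and $\epsilon\in(0,1]$, then
\begin{equation}\label{eq:UM}
|Du(x)-Du(y)|\le\epsilon+\epsilon^{1-N}\exp(|Du(x)|^a)\,(Q+\cR)(x,y).
\end{equation}
\end{lemma}

\begin{proof}
Write $\xi=Du(x)$ and $\xi'=Du(y)$. For a solution take $V:=A(\cdot,Du)$, so that \eqref{eq:V} is clear. Let $z=y$ if $|\xi|\ge|\xi'|$ and $z=x$ otherwise, and put $h:=\cD(z,\xi,\cdot)$. Since $|\xi-\xi'|\le2\max\{|\xi|,|\xi'|\}$, we have
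\begin{equation}\label{eq:h}
(Q+\cR)(x,y)\ge h(\xi').
\end{equation}

For a minimizer, let $F'(x;\zeta)$ be the one-sided derivative of $F(x,\cdot)$ at $Du(x)$ in the direction $\zeta\in\Rn$. It is sublinear in $\zeta$. A difference quotient with a step of length $1+|Du(x)|$ shows that $|F'(x;\zeta)|\le cw(x)|\zeta|$, where $w:=E/(1+|Du|)$. Thus $J(P):=\int_{B_0}F'(x;P(x))\,dx$ is a bounded sublinear functional on $L^1(B_0,w\,dx;\Rn)$. By minimality and monotone convergence, $J\ge0$ on gradients of test functions. The Hahn--Banach theorem gives a linear functional below $J$ that vanishes on these gradients. It has the form $P\mapsto\int V\cdot P\,dx$ with $|V|\le cw$ and $\div V=0$.

Taking $P=\zeta\chi_U$ with $\zeta\in\mathbb Q^n$ and $U$ measurable, we see that $V(x)$ is a subgradient of $F(x,\cdot)$ at $Du(x)$ for a.e.\ $x$. In particular $V\cdot Du\ge F(\cdot,Du)-F(\cdot,0)$, which proves \eqref{eq:V}. Put $h(\zeta):=F(x,\zeta)-F(x,\xi)-V(x)\cdot(\zeta-\xi)$. Then
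\[
Q(x,y)\ge h(\xi')+F(x,\xi)-F(x,\xi')+F(y,\xi')-F(y,\xi),
\]
so \eqref{eq:h} holds again. Moreover, $h(\zeta)\ge h(\zeta)-2h(\frac{\xi+\zeta}2)=\cD(x,\xi,\zeta)$.

In both cases $h\ge0$, and $t\mapsto h(\xi+te)/t$ is increasing on $(0,\infty)$ for every $e$. Hence (UM)$_a$ gives $h(\xi')\ge\epsilon^{N-1}\exp(-|\xi|^a)|\xi-\xi'|$ when $|\xi|\ge N$ and $|\xi-\xi'|\ge\epsilon$. The remaining claims follow from \eqref{eq:h}.
\end{proof}

Let $\theta:=\max\{\frac1p,1-\frac1q\}\in[\frac12,1)$.

\begin{lemma}\label{lem:K}
Let $B\subset B_0$ be a ball and $1\le\lambda\le|B|^{-1}$. There is $K=K(B,\lambda)\gtrsim1$ such that
\begin{equation}\label{eq:K}
\frac{|Du|}K+\frac{K|V|}\lambda\le c\max\Big\{\Big(\frac E\lambda\Big)^\theta,\Big(\frac E\lambda\Big)^{1-\theta}\Big\}\quad\text{a.e.\ in }B.
\end{equation}
Consequently, for a.e.\ $x,y\in B$,
\begin{equation}\label{eq:Qlow}
Q(x,y)\ge c^{-1}E(x)-c\lambda\Big(1+\frac{E(x)}\lambda\Big)^\theta\Big(1+\frac{E(y)}\lambda\Big)^\theta .
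\end{equation}
\end{lemma}

\begin{proof}
Define $K$ by $\phi(z,K)=\lambda$, where $z$ is the center of $B$. Then $K\gtrsim1$, and so $\phi(x,K)\gtrsim1$. For $x\in B$, (A1) gives $\phi(x,K)\le2L\lambda$. If $\phi(x,K)\le\lambda$, it also gives $\lambda\le L(\phi(x,K)+1)$. Therefore $\phi(x,K)\approx\lambda$. With $\tau:=E/\lambda$, (aInc)$_p$ and (aDec)$_q$ now imply that
\[
\min\{\tau^{1/p},\tau^{1/q}\}\lesssim\frac{1+|Du|}K\lesssim\max\{\tau^{1/p},\tau^{1/q}\}.
\]
By \eqref{eq:V}, $K|V|/\lambda\lesssim\max\{\tau^{1-1/p},\tau^{1-1/q}\}$. All four exponents lie in $[1-\theta,\theta]$, so \eqref{eq:K} holds. For \eqref{eq:Qlow}, expand $Q$ and use \eqref{eq:V} for the diagonal terms and \eqref{eq:K} for the mixed ones.
\end{proof}

\begin{lemma}\label{lem:bil}
For every ball $B\subset B_0$,
\begin{equation}\label{eq:bil1}
(|V|)_B\,(|Du|)_B\le c\,(E^\theta)_B^{1/\theta}.
\end{equation}
If $B_{\varrho+3t}\subset B_0$ and $1\le\mu\le|B_{2t}|^{-1}$, then
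\begin{equation}\label{eq:bil2}
\int_{B_\varrho}|V(x)|\fint_{B_t(x)}|Du|\chi_{\{E\ge\mu\}}\,dy\,dx\le c\int_{B_{\varrho+3t}}E_\mu\,dx .
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{eq:bil1}, average \eqref{eq:K} with $\lambda=(E^\theta)_B^{1/\theta}$. Next we claim that
\[
(|V|)_B\,(|Du|\chi_{\{E\ge\mu\}})_B\le c\,(E_\mu)_B\qquad\text{if }1\le\mu\le|B|^{-1}.
\]
We have $(E)_B\le\mu+(E_\mu)_B$. If $(E_\mu)_B\ge\mu$, the claim follows from \eqref{eq:bil1}. Otherwise $(E)_B\le2\mu$, and \eqref{eq:K} with $\lambda=\mu$ gives $(|V|)_B\lesssim\mu/K$ and $|Du|\chi_{\{E\ge\mu\}}\lesssim KE_\mu/\mu$. This proves the claim. By Fubini's theorem, the left-hand side of \eqref{eq:bil2} is at most
\[
4^n\int_{B_{\varrho+t}}(|V|)_{B_{2t}(z)}(|Du|\chi_{\{E\ge\mu\}})_{B_{2t}(z)}\,dz\le c\int_{B_{\varrho+t}}(E_\mu)_{B_{2t}(z)}\,dz\le c\int_{B_{\varrho+3t}}E_\mu\,dx.\qedhere
\]
\end{proof}

We combine \eqref{eq:bil2} with the following inequality, obtained by integrating $Du$ along segments. For $k\ge0$ and a.e.\ $x$ with $B_r(x)\subset B_0$,
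\begin{equation}\label{eq:seg}
\fint_{B_r(x)}(|u(x)-u(y)|-kr)_+\,dy\le\int_0^r\fint_{B_t(x)}(|Du|-k)_+\,dy\,dt .
\end{equation}

\begin{lemma}\label{lem:test}
We have $uV\in L^1_\loc(B_0,\Rn)$. If $\eta\in C_0^\infty(B_0)$ and $\psi:\R\to\R$ is continuous and piecewise affine with finitely many pieces, then $\int V\cdot D(\eta\psi(u))\,dx=0$.
\end{lemma}

\begin{proof}
The first claim follows from $|u(x)|\le\fint_{B_r(x)}|u(x)-u(y)|\,dy+(|u|)_{B_r(x)}$, by \eqref{eq:seg} with $k=0$ and \eqref{eq:bil2} with $\mu=1$.

By truncation and dominated convergence, we may now assume that $\psi$ is bounded. Then $\zeta:=\eta\psi(u)$ satisfies $|D\zeta|\le C(1+|Du|)$. For large $\mu$, the field $P:=D\zeta\,\chi_{\{E<\mu\}}$ is bounded and $|D\zeta-P|\le C|Du|\chi_{\{E\ge\mu\}}$. Test $\div V=0$ with mollifications of $\zeta$. Using dominated convergence for $P$ and \eqref{eq:bil2} for $D\zeta-P$, we obtain $|\int V\cdot P\,dx|\le C\int_{B_0}E_\mu\,dx$. Since $|V||D\zeta|\le CE$, we may let $\mu\to\infty$.
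\end{proof}

\section{Auxiliary regularity results}\label{sect:aux}

\subsection{Higher integrability}
The next lemma is essentially known \cite{HHK}. We give a short proof which allows for the additive constants in our assumptions.

\begin{lemma}\label{lem:RH}
There is $\sigma=\sigma(n,p,q,L)>0$ such that $(E^{1+\sigma})_B^{1/(1+\sigma)}\le c\,(E)_{2B}$ whenever $2B\subset B_0$.
\end{lemma}

\begin{proof}
Let $B_{6r}\subset B_0$. Test with $\eta(u-(u)_{B_{2r}})$, where $\eta$ is a cut-off between $B_r$ and $B_{2r}$. By \eqref{eq:V} and \eqref{eq:seg},
\[
(E)_{B_r}\le c+\frac cr\int_0^{4r}\fint_{B_{2r}}|V(x)|\fint_{B_t(x)}|Du|\,dy\,dx\,dt .
\]
Given $\delta\in(0,1)$, use \eqref{eq:bil2} with $\mu=1$ for $t\le\delta r$, and \eqref{eq:bil1} in $B_{6r}$ for $t>\delta r$. As $E\ge1$, this yields
\[
(E)_{B_r}\le c\delta\,(E)_{B_{6r}}+c\delta^{-n}(E^\theta)_{B_{6r}}^{1/\theta}.
\]
For small $\delta$ this is the hypothesis of Gehring's lemma in the form of Giaquinta and Modica \cite[Chapter~V, Proposition~1.1]{Gia83}, whose conclusion is the claim.
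\end{proof}

\subsection{A two-point Caccioppoli inequality}

\begin{lemma}\label{lem:two}
Let $B_{\varrho+d}\subset B_0$, $0<r\le\frac d{10}$, $k\ge0$ and $1\le\mu\le|B_{\varrho+d}|^{-1}$. Suppose that $E\ge\mu$ a.e.\ in $B_{\varrho+d}\cap\{|Du|>k\}$, and set
\[
S=S(r,k):=\big\{(x,y)\in B_{\varrho+d/2}\times B_{\varrho+d/2}:|x-y|<r,\ |u(x)-u(y)|\ge kr\big\}.
\]
Then
\[
r^{-n}\int_{B_\varrho}\int_{B_{r/2}(x)}Q_+\chi_S\,dy\,dx\le r^{-n}\iint_SQ_-\,dx\,dy+c\,\frac rd\int_{B_{\varrho+d}}E_\mu\,dx .
\]
\end{lemma}

\begin{proof}
Let $\eta$ be a smooth cut-off between $B_{\varrho+d/10}$ and $B_{\varrho+d/4}$ with $|D\eta|\le c/d$, and let $\vartheta$ be one between $B_{1/2}(0)$ and $B_1(0)$. Put
\[
w(x,y):=\eta\big(\tfrac{x+y}2\big)\vartheta\big(\tfrac{x-y}r\big)\quad\text{and}\quad\psi(t):=\operatorname{sgn}(t)(|t|-kr)_+ ,
\]
and $\zeta(x,y):=w(x,y)\psi(u(x)-u(y))$. Constant fields are divergence free, so Lemma~\ref{lem:test} gives
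\[
\int(V(x)-V(y))\cdot D_x\zeta\,dx=0\quad\text{and}\quad\int(V(x)-V(y))\cdot D_y\zeta\,dy=0
\]
for a.e.\ $y$ and a.e.\ $x$, respectively. Integrate in the other variable and add. All terms are integrable, because $|V||Du|$ and $|V||u|$ are locally integrable. The derivatives of $\vartheta$ cancel, and we obtain
\[
\iint_SwQ\,dx\,dy=-\iint\psi(u(x)-u(y))\,(V(x)-V(y))\cdot D\eta\big(\tfrac{x+y}2\big)\,\vartheta\big(\tfrac{x-y}r\big)\,dx\,dy .
\]
Here we used that $Du(x)=Du(y)=0$ for a.e.\ $(x,y)$ with $|u(x)-u(y)|=kr$. By symmetry, the right-hand side is at most
\[
\frac{cr^n}d\int_{B_{\varrho+d/2}}|V(x)|\fint_{B_r(x)}(|u(x)-u(y)|-kr)_+\,dy\,dx\le\frac{cr^{n+1}}d\int_{B_{\varrho+d}}E_\mu\,dx,
\]
where we applied \eqref{eq:seg} and \eqref{eq:bil2}. It remains to note that $0\le w\le1$, and that $w=1$ when $x\in B_\varrho$ and $|x-y|<\frac r2$.
\end{proof}

\subsection{Uniformly elliptic problems}
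The following special case of the main theorems of \cite{HO2} is used only for part (4).

\begin{theorem}[\cite{HO2}]\label{thm:HO}
Let $A$ or $F$ be measurable in $x$ and satisfy {\rm(LE)} in a ball, with constant $\cL$ and with $\phi$ replaced by any function satisfying {\rm(A0)}, {\rm(aInc)}$_p$ and {\rm(aDec)}$_q$. Suppose that $|G(x,\xi)-G(y,\xi)|\le(|x-y|/2)^\beta$ for all $x,y,\xi$. Then Lipschitz weak solutions or local minimizers belong to $C^{1,\alpha}_\loc$, where $\alpha=\alpha(n,p,q,L,\cL,\beta)\in(0,1)$.
\end{theorem}

\section{Level set estimates}\label{sect:level}

The next proposition replaces ellipticity. Its essential feature is the small factor $r_0/d$ in front of an integral over a superlevel set.

\begin{proposition}\label{prop:level}
There is $\Lambda=\Lambda(n,p,q,L)\ge2$ with the following property. Let $B=B_\varrho$, $B'=B_{\varrho+d}\subset B_0$, $\Lambda\le\lambda\le|B'|^{-1}$ and $0<r_0\le\frac d{10}$. Suppose that
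\begin{equation}\label{eq:start}
(E)_{B_r(x)}\le\lambda\quad\text{for all }x\in B\text{ and }r\in[\tfrac{r_0}2,r_0].
\end{equation}
Set $r_j:=2^{-j}r_0$ and $\Delta_j:=\{(x,y)\in B'\times B':|x-y|<r_j\}$. Then there are measurable sets $S_j\subset\Delta_j$ with $|S_j|\le cr_j^n\int_{B'}E_{\lambda/\Lambda}\,dx$ such that, for every $J\ge1$,
\[
\int_BE_{\Lambda\lambda}\lesssim\frac{r_0}d\int_{B'}E_{\lambda/\Lambda}+\sum_{j=0}^{J-1}r_j^{-n}\iint_{S_j}Q_-+2^{-J}\int_{B'}E+r_J^{-n}\iint_{\Delta_J}Q_- .
\]
\end{proposition}

\begin{proof}
Let $K=K(B',\lambda)$ be from Lemma~\ref{lem:K}. Consider a Lebesgue point $x\in B$ of $E$ with $E(x)\ge\Lambda\lambda$, and let
\[
\ell:=\sup\{t\le\tfrac{r_0}2:(E)_{B_t(x)}>\lambda\}>0 .
\]
By continuity and \eqref{eq:start}, $(E)_{B_\ell(x)}=\lambda$ and $(E)_{B_t(x)}\le\lambda$ for $t\in[\ell,r_0]$.

\emph{Step 1: $u$ oscillates at the stopping scale.}
For $\kappa\in(0,1)$ let
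\[
Y:=\{y\in B_\ell(x):|u(y)-u(x)|\ge\kappa K\ell\}.
\]
We apply Lemma~\ref{lem:test} with a cut-off between $B_\ell(x)$ and $B_{2\ell}(x)$, and with the truncation of $u-u(x)$ at $\pm\kappa K\ell$. Since $(|V|)_{B_{2\ell}(x)}\lesssim\lambda/K$ by \eqref{eq:K}, it follows from \eqref{eq:V} that
\[
\int_{B_\ell(x)\setminus Y}E\,dy\le c|B_\ell|+c\kappa K\int_{B_{2\ell}(x)}|V|\,dy\le c(\Lambda^{-1}+\kappa)\lambda|B_\ell| .
\]
Fix $\kappa=\kappa(n,p,q,L)$ so that $c\kappa\le\frac14$, and require $\Lambda\ge4c$. By H\"older's inequality and Lemma~\ref{lem:RH},
\[
\frac\lambda2\le\frac1{|B_\ell|}\int_YE\,dy\le c\lambda\Big(\frac{|Y|}{|B_\ell|}\Big)^{\frac\sigma{1+\sigma}} .
\]
Thus $|Y|\ge2|B_\ell|/c_1$ for some $c_1=c_1(n,p,q,L)\ge2$ independent of $\Lambda$. By Chebyshev's inequality,
\begin{equation}\label{eq:Y}
|Y\cap\{E\le c_1\lambda\}|\ge|B_\ell|/c_1 .
\end{equation}

\emph{Step 2: choice of $\Lambda$ and $S_j$.}
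Set $k:=\kappa K/4$. Since $\theta<1$, \eqref{eq:Qlow} and \eqref{eq:K} allow us to fix $\Lambda$ so large that, almost everywhere in $B'$,
\begin{gather}
Q(x,y)\gtrsim E(x)\quad\text{if }E(x)\ge\Lambda\lambda\text{ and }E(y)\le c_1\lambda,\label{eq:Qbig}\\
E\ge\lambda/\Lambda\quad\text{if }|Du|>k/2 .\label{eq:incl}
\end{gather}
Let $S_j:=S(r_j,k)$ as in Lemma~\ref{lem:two}. On this set, $(|u(x)-u(y)|-\frac k2r_j)_+\ge\frac k2r_j$. Hence \eqref{eq:seg}, \eqref{eq:incl}, $k\gtrsim1$ and $|Du|\lesssim E$ give
\[
|S_j|\le\frac{cr_j^n}k\int_{B'}(|Du|-\tfrac k2)_+\,dx\le cr_j^n\int_{B'}E_{\lambda/\Lambda}\,dx .
\]

\emph{Step 3: summation over scales.}
Suppose first that $\ell>r_J/2$. Then $r_j/4<\ell\le r_j/2$ for some $j\in\{0,\dots,J-1\}$. So $Y\subset B_{r_j/2}(x)$ and $(x,y)\in S_j$ for $y\in Y$, and we can combine \eqref{eq:Y} with \eqref{eq:Qbig}. If instead $\ell\le r_J/2$, then $E\le2\lambda$ on at least half of $B_{r_J/2}(x)$, and \eqref{eq:Qbig} applies there. Therefore, for a.e.\ $x\in B$,
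\[
E_{\Lambda\lambda}(x)\lesssim\sum_{j=0}^{J-1}r_j^{-n}\int_{B_{r_j/2}(x)}Q_+\chi_{S_j}\,dy+r_J^{-n}\int_{B_{r_J/2}(x)}Q_+\,dy .
\]
Integrate over $B$. Apply Lemma~\ref{lem:two} with our $k$ and $\mu=\lambda/\Lambda$ to the terms of the sum, and with $k=0$ and $\mu=1$ to the last term. The claim follows, since $\sum_jr_j\le2r_0$.
\end{proof}

Finitely many iterations give decay at any prescribed polynomial rate.

\begin{lemma}\label{lem:decay}
For every $s>1$ there are $T\ge2$ and $\delta>0$, depending only on $n,p,q,L,s$, with the following property. If $B_{2R}\subset B_0$,
\[
(E)_{B_{2R}}\le\lambda,\qquad T\lambda\le|B_{2R}|^{-1}\qquad\text{and}\qquad\fint_{B_{2R}}\fint_{B_{2R}}Q_-\,dx\,dy\le\delta\lambda,
\]
then $(E_{T\lambda})_{B_R}\le10^{-n}(2T)^{-s}\lambda$.
\end{lemma}

\begin{proof}
Let $T=\Lambda^{2I}$, with the integer $I$ to be chosen. For $i\ge1$ set
\[
\varrho_i:=(1+\tfrac1i)R\qquad\text{and}\qquad m_i:=\frac1{\lambda|B_{2R}|}\int_{B_{\varrho_i}}E_{\Lambda^{2i}\lambda}\,dx\le1 .
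\]
For $i<I$ we use Proposition~\ref{prop:level} with $B=B_{\varrho_{i+1}}$, $B'=B_{\varrho_i}$, the level $\Lambda^{2i+1}\lambda$ and $r_0=4R\Lambda^{-2i/n}$. The ratio $r_0/d=4i(i+1)\Lambda^{-2i/n}$ tends to zero. Once it is below $\frac1{10}$, \eqref{eq:start} holds, because $(E)_{B_r(x)}\le(2R/r)^n\lambda\le\Lambda^{2i}\lambda$. Hence there is $i_0=i_0(n,p,q,L,s)$ such that
\[
m_{i+1}\le\Lambda^{-4s}m_i+c(2^{-J}+2^{nJ}T\delta)\qquad\text{for }i_0\le i<I\text{ and }J\ge1.
\]
It follows that $m_I\le\Lambda^{4si_0}T^{-2s}+c(2^{-J}+2^{nJ}T\delta)$. Choosing first $I$ large, then $J$ large and finally $\delta$ small, we get $2^nm_I\le10^{-n}(2T)^{-s}$. This implies the claim.
\end{proof}

\section{Regularity of weak solutions and minimizers}\label{sect:reg}

We prove Theorems~\ref{thm:A} and \ref{thm:F} together. Write $B_0=B_{4R}$ and $\varrho_i:=(1+\frac1i)R$. Since the center of $B_0$ is arbitrary, it suffices to prove (1)--(3) in $B_R$.

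\subsection{Integrability of every order}

\begin{proof}[Proof of part (1)]
Fix $s>1$, take $T$ and $\delta$ from Lemma~\ref{lem:decay}, and set $\lambda_i:=(2T)^i$. We claim that, for all large $i$,
\begin{equation}\label{eq:good}
\int_{B_{\varrho_{i+1}}}E_{\lambda_{i+1}}\,dx\le(2T)^{-s}\int_{B_{\varrho_i}}E_{\lambda_i}\,dx .
\end{equation}
This gives $\int_{B_R}E_{\lambda_i}\,dx\le C\lambda_i^{-s}$, and hence $\int_{B_R}E^s\,dx\le C\sum_{i\ge0}\lambda_{i+1}^{s-1}\lambda_i^{-s}<\infty$. H\"older continuity then follows from Morrey's embedding.

Let $\lambda:=2\lambda_i$, so that $T\lambda=\lambda_{i+1}$, and let $d:=\varrho_i-\varrho_{i+1}$. For large $i$ we have $|B_{d/10}|^{-1}<\lambda$. Then $(E)_{B_r(x)}<\lambda$ for $x\in B_{\varrho_{i+1}}$ and $r\in[\frac d{10},d]$. So every Lebesgue point $x\in B_{\varrho_{i+1}}$ with $E(x)\ge T\lambda$ is the center of a ball $B$ with
\[
10B\subset B_{\varrho_i},\qquad(E)_B=\lambda\qquad\text{and}\qquad(E)_{10B}\le\lambda .
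\]

We check that Lemma~\ref{lem:decay} applies in $10B$. By Lemma~\ref{lem:RH}, $\lambda^{1+\sigma}|B|\le\int_{B_{2R}}E^{1+\sigma}\,dx\le C$. Define $\epsilon$ by $(1-\epsilon)(1+\sigma)=1+\frac\sigma2$ and fix $H\ge T$. For large $i$,
\[
H\lambda\le C^{-1}\lambda^{1+\sigma/2}\le|10B|^{-1+\epsilon}\le|10B|^{-1}.
\]
For pairs with $\max\{E(x),E(y)\}\le H\lambda$ we use $Q_-\le\cR$. For the other pairs in $10B\times10B$, \eqref{eq:Qlow} gives $Q_-\le cH^{\theta-1}\lambda(1+E(x)/\lambda)(1+E(y)/\lambda)$. Consequently,
\[
\fint_{10B}\fint_{10B}Q_-\,dx\,dy\le\big(2H\,\Theta(10B,H\lambda)+cH^{\theta-1}\big)\lambda .
\]
Choose $H$ so that $cH^{\theta-1}\le\delta/2$. By (AMO), the right-hand side is then at most $\delta\lambda$ for all large $i$, uniformly in $B$. Lemma~\ref{lem:decay} and the inequality $\lambda|B|\le2\int_BE_{\lambda/2}\,dx$ yield
\[
\int_{5B}E_{T\lambda}\,dx\le2^{-n}(2T)^{-s}\lambda|B|\le(2T)^{-s}\int_BE_{\lambda/2}\,dx .
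\]
By the Vitali covering lemma, there is a disjoint family of such balls for which the balls $5B$ cover almost all of $B_{\varrho_{i+1}}\cap\{E\ge T\lambda\}$. Summing over this family proves \eqref{eq:good}.
\end{proof}

\subsection{Exponential integrability}
From now on we assume (H)$_\beta$. By part (1), $|Du|$ and $|V|$ belong to $L^s(B_0)$ for every $s<\infty$. The same holds for $W:=2N(1+|Du|)^N$, and
\begin{equation}\label{eq:W}
Q_-(x,y)\le\cR(x,y)\le|x-y|^\beta(W(x)+W(y)).
\end{equation}
We define
\[
\gamma:=1+\frac\beta{4n}\qquad\text{and}\qquad a:=\frac{\log\gamma}{2\log\Lambda}.
\]

\begin{proof}[Proof of part (2)]
Let $s:=2n/\beta$. In the setting of Proposition~\ref{prop:level}, \eqref{eq:W} and H\"older's inequality give
\[
r_j^{-n}\iint_SQ_-\le cr_j^\beta\|W\|_{L^s(B')}\big(r_j^{-n}|S|\big)^{1-\frac1s}\qquad\text{for }S\subset\Delta_j .
\]
We may therefore let $J\to\infty$ and obtain
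\begin{equation}\label{eq:level2}
\int_BE_{\Lambda\lambda}\le c\,\frac{r_0}d\int_{B'}E_{\lambda/\Lambda}+Cr_0^\beta\|W\|_{L^s(B')}\Big(\int_{B'}E_{\lambda/\Lambda}\Big)^{1-\frac1s}.
\end{equation}

Let $m_i:=\int_{B_{\varrho_i}}E_{\Lambda^{2i}}\,dx$. Then $m_i\to0$, and we may assume that all $m_i$ are positive. Set $\lambda:=\Lambda^{2i+1}$, and define $d$ and $r_0$ by
\[
|B_{2d}|=\frac1\lambda\qquad\text{and}\qquad|B_{r_0/2}|=\frac{2m_i}\lambda .
\]
For large $i$ we have $2d\le\varrho_i-\varrho_{i+1}$ and $r_0/d=4(2m_i)^{1/n}\le\frac1{10}$. Cover $B_{\varrho_{i+1}}$ by balls $B$ of radius $d$ centered in it, such that the balls $B':=2B\subset B_{\varrho_i}$ have overlap bounded by $c(n)$. Condition \eqref{eq:start} holds, since $(E)_{B_r(x)}\le\lambda/\Lambda+m_i/|B_{r_0/2}|\le\lambda$. Summing \eqref{eq:level2} over the cover and using H\"older's inequality for sums, we find that
\[
m_{i+1}\le cm_i^{1+\frac1n}+Cm_i^{\frac\beta n+1-\frac\beta{2n}}\le m_i^\gamma
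\]
for large $i$. Hence $m_i\le C\exp(-\gamma^i/C)$. As $\gamma^i=(\Lambda^{2i})^a$ and $|Du|^p\lesssim E$, we conclude that
\[
|B_R\cap\{|Du|\ge t\}|\le C\exp(-t^{ap}/C)\qquad\text{for }t\ge1 .
\]
The claim follows because $p>1$.
\end{proof}

\subsection{Lipschitz continuity}

\begin{proof}[Proof of part (3)]
Fix a unit vector $e$, and set $v:=Du\cdot e$ and $g_h(x):=(u(x+he)-u(x))/h$. Let $k\ge N$, where $N$ is from (UM)$_a$. Let $\epsilon\in(0,1]$, $B_{\varrho+d}\subset B_0$ and
\[
m:=\int_{B_{\varrho+d}}(v-k)_+\,dx,\qquad m':=\int_{B_\varrho}(v-k-3\epsilon)_+\,dx .
\]
We show that, with $C$ independent of $k,\epsilon,\varrho$ and $d$,
\begin{equation}\label{eq:DG}
m'\le C\epsilon^{-N-3}d^{-1}m^\gamma\qquad\text{if }m\le1 .
\end{equation}
Let $h_0:=C_0\epsilon^{-2}m^{1/(2n)}$, with $C_0$ chosen in Step~1. If $m=0$ or $h_0>d/2$, then \eqref{eq:DG} follows from $m'\le m$. So assume that $0<h_0\le d/2$. By Jensen's inequality,
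\begin{equation}\label{eq:Jensen}
\int_{B_{\varrho+d/2}}(g_h-k)_+\,dx\le m\qquad\text{for }0<h\le h_0 .
\end{equation}

\emph{Step 1: $g_{h_0}\le k+\epsilon$ in $B_\varrho$.}
Suppose this fails at $x$. Since $u\in C^{0,1/2}(\overline{B_0})$, we have $g_{h_0}>k+\frac\epsilon2$ in a ball about $x$ of radius $C^{-1}(\epsilon h_0)^2\le d/2$. Then \eqref{eq:Jensen} gives $m\ge C^{-1}\epsilon^{2n+1}h_0^{2n}\ge C^{-1}C_0^{2n}m$. This is impossible when $C_0$ is large.

\emph{Step 2: an energy estimate.}
Fix $\nu\in(0,1)$ with $(1-\nu)(1-\nu+\frac\beta{2n})\ge\gamma$. For $h\le h_0$ let $U_h:=B_{\varrho+d/2}\cap\{g_h>k+\epsilon\}$. By \eqref{eq:Jensen}, $|U_h|\le m/\epsilon$. Let $\eta$ be a cut-off between $B_\varrho$ and $B_{\varrho+d/2}$. As $V$ and $Du$ are square integrable, we may test $\div(V(\cdot+he)-V)=0$ with $\eta(g_h-k-\epsilon)_+$. This gives
\[
\int_{U_h}\eta(x)\,Q(x,x+he)\,dx\le\frac{ch}d\int_{U_h}|V(x+he)-V(x)|\,|g_h(x)|\,dx .
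\]
The last integrand is bounded in $L^{1/\nu}(B_{\varrho+d/2})$ uniformly in $h$. Using $Q+\cR\ge0$, \eqref{eq:W} and H\"older's inequality, we get
\begin{equation}\label{eq:energy}
\int_{U_h\cap B_\varrho}(Q+\cR)(x,x+he)\,dx\le Cd^{-1}h^\beta(m/\epsilon)^{1-\nu}.
\end{equation}

\emph{Step 3: stopping along lines.}
Let $Z:=B_\varrho\cap\{v>k+3\epsilon\}$. For a.e.\ $x\in Z$, the function $h\mapsto g_h(x)=\fint_0^hv(x+te)\,dt$ is continuous and tends to $v(x)$ as $h\to0$. By Step~1, there is $t\in(0,h_0]$ such that $g_t(x)=k+\epsilon$ and $x\in U_h$ for $0<h<t$. By \eqref{eq:UM},
\begin{align*}
2\epsilon\le v(x)-g_t(x)&\le\fint_0^t|Du(x)-Du(x+he)|\,dh\\
&\le\epsilon+\epsilon^{1-N}\exp(|Du(x)|^a)\int_0^{h_0}\chi_{U_h}(x)\,(Q+\cR)(x,x+he)\,\frac{dh}h .
\end{align*}
We rearrange, integrate over $Z$ and apply \eqref{eq:energy}:
\[
\int_Z\exp(-|Du|^a)\,dx\le C\epsilon^{-N}d^{-1}h_0^\beta(m/\epsilon)^{1-\nu}\le C\epsilon^{-N-3}d^{-1}m^{1-\nu+\frac\beta{2n}} .
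\]
By H\"older's inequality,
\[
m'\le\int_Z|Du|\,dx\le\big\||Du|\exp(|Du|^a)\big\|_{L^{1/\nu}(B_0)}\Big(\int_Z\exp(-|Du|^a)\,dx\Big)^{1-\nu}.
\]
The norm is finite by part (2), so \eqref{eq:DG} follows.

\emph{Step 4: iteration.}
Let $k_i:=k_0+6(1-2^{-i})$ and $m_i:=\int_{B_{(1+2^{-i})R}}(v-k_i)_+\,dx$. If $k_0\ge N$ and $m_0\le1$, then \eqref{eq:DG} with $\epsilon=2^{-i}$ gives $m_{i+1}\le C2^{(N+4)i}m_i^\gamma$, where $C$ is independent of $k_0$. Such a sequence tends to zero when $m_0$ is small enough, and this is the case for large $k_0$. Thus $v\le k_0+6$ a.e.\ in $B_R$. Taking for $e$ the coordinate vectors and their negatives, we conclude that $Du\in L^\infty(B_R,\Rn)$.
\end{proof}

\subsection{H\"older continuity of the gradient}
We modify the problem for large $\xi$, in the spirit of \cite[Section~5]{HO2}.

\begin{proof}[Proof of part (4)]
By part (3), $M$ is finite. Let $x_0\in\Omega'$ and $\mu:=\phi(x_0,M)\gtrsim1$. By (A1) and (H)$_\beta$, there is a small ball $B\subset\Omega'$ about $x_0$ in which $\phi(\cdot,M)\approx\mu$ and
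\[
|G(x,\xi)-G(y,\xi)|\le(|x-y|/2)^{\beta/2}\qquad\text{for }x,y\in B\text{ and }|\xi|\le3M .
\]
Let $\vartheta$ be a smooth cut-off between $B_2(0)$ and $B_3(0)$. Let $\Psi$ be a smooth convex function on $\Rn$ with $\Psi=0$ in $B_1(0)$, $|D^2\Psi|\le c$, and $D^2\Psi\ge I$ outside $B_2(0)$. Define
\[
\tilde A(x,\xi):=\vartheta(\tfrac\xi M)A(x,\xi)+\tfrac{\Gamma\mu}MD\Psi(\tfrac\xi M)\quad\text{or}\quad\tilde F(x,\xi):=\vartheta(\tfrac\xi M)F(x,\xi)+\Gamma\mu\Psi(\tfrac\xi M).
\]
For $M\le|\xi|\le3M$, the derivative of the first term of $\tilde A$, or the Hessian of the first term of $\tilde F$, is bounded by $c_2\cL(3M)\mu/M^2$ with $c_2=c_2(n,p,q,L)$. Choose $\Gamma:=2c_2\cL(3M)$. The first term provides ellipticity for $|\xi|\le2M$, and the second for $|\xi|\ge2M$. So the modified problem satisfies (LE) in $B$ with respect to
\[
\tilde\phi(x,t):=\phi(x,\min\{t,M\})\max\{1,t/M\}^2,
\]
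with a constant in place of $\cL$ that depends only on $n,p,q,L$ and $\cL(3M)$. The function $\tilde\phi$ satisfies (A0), (aInc)$_{\min\{p,2\}}$ and (aDec)$_{\max\{q,2\}}$ with constant $L$. The continuity hypothesis of Theorem~\ref{thm:HO} holds with exponent $\beta/2$.

The two problems agree for $|\xi|\le M$. Hence $u$ solves the modified equation or, by convexity, minimizes the modified functional in $B$. Theorem~\ref{thm:HO} now gives (4). The final assertion of the theorems follows from Proposition~\ref{prop:cond}(3).
\end{proof}

\section{Examples}\label{sect:ex}

In the first two examples, the coefficients $b$ and $b_i$ are bounded away from $0$ and $\infty$.

\begin{example}[Arbitrary norms]
Let $\|\cdot\|$ be any norm on $\Rn$, for instance $\max_i|\xi_i|$. Let $\phi$ be a growth function satisfying (wVA1), and let $b$ have vanishing mean oscillation. Then $F(x,\xi)=b(x)\phi(x,\|\xi\|)$ satisfies Assumption~\ref{ass:F}. As in Proposition~\ref{prop:cond}(1),
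\[
\Theta(B_r,\lambda)\le C\omega_\epsilon(r)+C\fint_{B_r}|b-(b)_{B_r}|\,dx\qquad\text{for }\lambda\le|B_r|^{-1+\epsilon}.
\]
So local minimizers belong to $W^{1,s}_\loc(\Omega)$ for all $s<\infty$, although $F$ need be neither differentiable nor strictly convex.
\end{example}

\begin{example}[Orthotropic growth]
Let $b_i\in C^{0,\beta}(\Omega)$ and $F(x,\xi)=\sum_{i=1}^nb_i(x)\phi(x,|\xi_i|)$. Here $\phi$ is either $t^{p(x)}$, with $p(\cdot)\in C^{0,\beta}(\Omega)$ and $\inf p>1$, or $t^p+\mu(x)t^q$, with $0\le\mu\in C^{0,\beta}(\Omega)$ and $1<p\le q\le p(1+\frac\beta n)$. Both functions satisfy (wVA1) with power moduli \cite[Section~7]{HO2}, so $F$ satisfies (AMO) and (H)$_{\beta'}$ for some $\beta'>0$. For $|t-t'|\le1$ and $s$ in a compact subset of $(1,\infty)$,
\[
|t|^s+|t'|^s-2\big|\tfrac{t+t'}2\big|^s\ge C^{-1}(1+|t|)^{-1}|t-t'|^{\max\{s,2\}} .
\]
Thus (UM)$_a$ holds for every $a>0$, and local minimizers are locally Lipschitz.

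Similarly, $F(x,\xi)=\sum_ib_i(x)\phi(|\xi_i|)$ with $\phi(t)=(1+t^2)^{p/2}-1$ satisfies (LE) with $\cL(t)=C(1+t)^{|p-2|}$. Its local minimizers therefore have locally H\"older continuous gradients for all $p>1$, $\beta\in(0,1]$ and $n\ge2$.
\end{example}

\begin{example}[Sharpness]\label{ex:sharp}
Let $a>0$, $n=2$ and $\phi(t)=t^2$. We construct an integrand $F$, smooth in $\xi$, such that $A=D_\xi F$ and $F$ satisfy Assumptions~\ref{ass:A} and \ref{ass:F}, (wVA1), (H)$_{1/2}$, (UM)$_a$ and (LE) with $\cL(t)\le C\exp(t^a)$. It has a local minimizer with $\exp(|Du|^a)\notin L^1_\loc$. Hence the exponent $a$ in (2)--(4) cannot be chosen independently of $L$, and (UM)$_a$ cannot be dropped from (3) or (4).

Fix $M\ge2$ with $a':=\log4/\log M<a$. Let $\delta_j:=\exp(-4^j)$ for $j\ge1$, so that $\delta_{j+1}=\delta_j^4$. Take $\vartheta\in C_0^\infty((-1,1))$ with $0\le\vartheta\le1$ and $\vartheta=1$ on $[-\frac12,\frac12]$. For odd $j$ put
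\[
\eta_j(x):=\vartheta\Big(\frac{x_1}{2\delta_{j+1}}\Big)\vartheta\Big(\frac{x_2}{\delta_j}\Big),
\]
and for even $j$ interchange $x_1$ and $x_2$. Then $\eta_j=1$ on $[-\delta_{j+1},\delta_{j+1}]^2\supset\supp\eta_{j+1}$. So $\tau:=\sum_j\eta_j$ is smooth away from the origin and tends to $\infty$ at the origin.

Let $\omega$ be smooth and nondecreasing, with $\omega=0$ on $(-\infty,\frac14]$ and $\omega=1$ on $[\frac34,\infty)$. For $t\ge0$ set $\kappa(t):=\int_0^t\exp(-4^{s+3})\,ds$ and
\[
S_1(t):=\kappa(t)+\sum_{j\text{ odd}}M^j\omega(t-j+1),\qquad S_2(t):=\kappa(t)+\sum_{j\text{ even}}M^j\omega(t-j+1).
\]
These are diffeomorphisms of $[0,\infty)$ which agree on $[0,\frac14]$. For $t\in[j-1,j]$, we have $C^{-1}M^j\le1+S_i(t)\le CM^j$ and $|\log S_i'(t)|\le C4^j=CM^{ja'}$. Let $g:=S_2\circ S_1^{-1}$, extended by $g(t):=t$ for $t<0$. Then $g$ is smooth, $g(t)=t$ for $t\le t_0:=\kappa(\frac14)$, and
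\begin{equation}\label{eq:g}
C^{-1}t^2\le tg(t)\le Ct^2,\qquad|\log g'(t)|\le C(1+|t|)^{a'} .
\end{equation}
Define
\[
u(x):=\int_0^{x_1}S_1(\tau(t,x_2))\,dt\qquad\text{and}\qquad v(x):=\int_0^{x_2}S_2(\tau(x_1,t))\,dt .
\]

We claim that $u,v\in W^{1,2}(B_1(0))$ and $\partial_2u,\partial_1v\in C^{0,1/2}(B_1(0))$. Since $\omega(\tau-j+1)=\omega(\eta_j)$,
\[
\partial_1u=\kappa\circ\tau+\sum_{j\text{ odd}}M^j\omega(\eta_j),
\]
and the series converges in $L^2$. On $\{j-1\le\tau<j\}$ we have $|D\tau|^2+|D^2\tau|\le C\delta_{j+1}^{-2}$ and $\kappa'(\tau)+|\kappa''(\tau)|\le C4^j\delta_{j+1}^4$. Hence $\kappa\circ\tau$ extends to a $C^{1,1}$-function on $\R^2$, and its contribution to $\partial_2u$ is Lipschitz. For odd $j$, the function $f_j:=\int_0^{x_1}\partial_2(\omega\circ\eta_j)(t,x_2)\,dt$ satisfies $|f_j|\le C\delta_{j+1}/\delta_j=C\delta_j^3$ and $|Df_j|\le C/\delta_j$. By interpolation, $\|f_j\|_{C^{0,1/2}}\le C\delta_j$. As $\sum_jM^j\delta_j<\infty$, the claim follows for $u$. The argument for $v$ is symmetric.

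Let $b:=-\partial_2u-\partial_1v$. Then $b\in C^{0,1/2}$ and $b(0)=0$. Choose a smooth function $\psi$ on $\R^2$ that vanishes near $0$ and equals $\xi_2$ for $|\xi|\ge t_0$, and set
\[
F(x,\xi):=\int_0^{\xi_1}g(t)\,dt+\tfrac12\xi_2^2+b(x)\psi(\xi).
\]
Let $\Omega$ be a disc about the origin in which $\partial_1u>t_0$ and $|b|\,\|D^2\psi\|_\infty\le\frac12$. Note that $g'(\xi_1)=1$ on the support of $D^2\psi$. By \eqref{eq:g}, Assumptions~\ref{ass:A} and \ref{ass:F} hold, and so does (LE) with $\cL(t)=\exp(C(1+t)^{a'})$. Proposition~\ref{prop:cond}(3) gives (UM)$_a$. Moreover, $|G(x,\xi)-G(y,\xi)|\le C|x-y|^{1/2}(1+|\xi|)$ for both choices of $G$, which gives (wVA1) and (H)$_{1/2}$.

In $\Omega$, the field
\[
D_\xi F(x,Du)=(S_2(\tau),\partial_2u+b)=(\partial_2v,-\partial_1v)
\]
is divergence free. So $u$ is a weak solution and, by convexity, a local minimizer. Finally, $\partial_1u\ge M^{j-1}$ on $[-\delta_{j+1},\delta_{j+1}]^2$. The integral of $\exp(|Du|^a)$ over this square is therefore at least $\exp(M^{(j-1)a}-8\cdot4^j)$, which tends to $\infty$ because $M^a>4$.
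\end{example}

\end{document}
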